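\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

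\begin{document}

\title{Non-emptiness of generalized affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Mazur's inequality is the only obstruction to the non-emptiness of
a Kottwitz-Viehmann generalized affine Springer fiber in the affine flag
manifold. We then adapt these fibers to arbitrary root valuation strata, and we
determine the simple groups for which fibers of this kind can detect the
closures of the split strata.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple group over $\C$, with maximal torus $A$, root
system $R$ and Weyl group $W$, and write $\fg$, $\fa$ for the Lie algebras of
$G$, $A$. Put $\cO=\C[[\epsilon]]$ and $F=\C((\epsilon))$. Fix an Iwahori
subgroup $I$ with $A(\cO)\subset I\subset G(\cO)$, and let $\fri$ be its Lie
algebra. We write $gv$ for $\Ad(g)v$. (Allowing a central torus would only add
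infinite slopes in what follows.)

An element $u\in\fg(F)$ has a root valuation function
$r_u(\alpha)=\val\alpha(u)$, defined up to $W$. Its values, in increasing order
and followed by $\dim A$ copies of $\infty$, form the Newton point $\nu(u)$ of
$\ad(u)$. The elementary divisors of $\ad(u)$ relative to a lattice $\Lambda$
form the Hodge point $\mu(u,\Lambda)$. The split regular semisimple elements with
a given root valuation function $r:R\to\Z$ make up a stratum $\fg(F)_r$ of
Goresky-Kottwitz-MacPherson \cite{GKM}, and share a Newton point $\tilde r$.
To this stratum Kottwitz and Viehmann \cite{KV} attach the generalized affine
Springer fibers
\begin{equation}\label{eq.Y}
Y_r(u)=\{g\in G(F)/I:\ \mu(u,g\fri)\le\tilde r\}.
\end{equation}
Their Theorem 8.1 identifies $Y_r(u)$ with the extended affine Weyl group
$\tilde W$ when $u\in\fa(F)$ and $\nu(u)=\tilde r$. For other $u$ they obtain a
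necessary condition for non-emptiness, Mazur's inequality $\nu(u)\le\tilde r$.

Our main result, Theorem \ref{thm.main}, is that for every $G$, every $r$ and
every $u\in\fg(F)$
\begin{equation}\label{eq.main}
Y_r(u)\ne\emptyset\iff\nu(u)\le\tilde r .
\end{equation}
The element $u$ need not be split, regular or semisimple, and $\tilde r$ may be
replaced by any integral bound of the same shape. The reason is that each
semisimple $u$ has an Iwahori subalgebra whose Hodge point is the least integral
point above $\nu(u)$. For split regular $u$ we also find the connected components
of $Y_r(u)$ (Theorem \ref{thm.split}). In particular, when \eqref{eq.main} allows
it to be non-empty, $Y_r(u)$ equals $\tilde W$ if and only if
$\sum r_u(\alpha)=\sum r(\alpha)$. This is the exact range, among split regular
elements, in which the conclusion of \cite[Theorem 8.1]{KV} holds for $I$.

One would like to have the same criterion for every parahoric subgroup.
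Proposition \ref{prop.par} shows that, for general bounds, it fails for every
parahoric subgroup that is not an Iwahori subgroup, though only by a bounded
error. For the affine Grassmannian of $GL_n$ we give the exact criterion, in
terms of the multiplicities of the spectral curve of $u$ (Theorem \ref{thm.gl}).

Kottwitz and Viehmann regard the set of $u$ with $Y_r(u)\ne\emptyset$ as an upper
bound for the closure of $\fg(F)_r$. They expect that a variant of \eqref{eq.Y}
can tell apart strata having the same Newton point, they doubt that the resulting
bound is optimal, and they leave non-split strata aside. Theorem \ref{thm.strata}
provides such a variant for every stratum, split or not, and determines both its
image and its fibers over the stratum. Theorem \ref{thm.closure} settles the
question of optimality for simple $G$. In types $A_1$, $B_2$, $G_2$ our variant
detects exactly the closure of each split stratum. In every other type there is a
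split stratum whose closure cannot be detected by any family defined by
valuation inequalities.

We do not compute the dimensions of the fibers. We have an exact non-emptiness
criterion for $Y$ only in the two cases mentioned above, and we do not describe
closures of strata outside the three types just listed.

Now we turn to related work. For the varieties of \cite{KV} that are defined by
an element of $G(F)$ and a Cartan double coset, the converse to Mazur's
inequality is known; see \cite{Chi,He}. Those results do not concern the Hodge
point of $\ad(u)$. On the affine Grassmannian, the first of the conditions
defining our fibers measures the size of the reduction of $u$ modulo $\epsilon$,
and so belongs to Yun's theory of minimal reduction types \cite{Yun}, continued
in \cite{Chua,WWW}. We borrow from Yun the use of the \emph{skeleton}, the fixed
locus of the parahoric subgroup of the centralizer of $u$. Theorem
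\ref{thm.split} is modeled on the description of the components of closed affine
Deligne-Lusztig varieties in \cite{Vie}. That valuation inequalities need not
govern closure relations in arc spaces was observed, in another setting, by
Ishii \cite{Ish}.

Sections \ref{sec.hn} and \ref{sec.tori} contain preliminaries. The main theorem
is proved in section \ref{sec.main}. Its key step, Lemma \ref{lem.borel}, finds a
Borel subalgebra that is compatible with a whole chain of reductive subalgebras.
Section \ref{sec.split} treats split elements, section \ref{sec.strata} arbitrary
strata, section \ref{sec.closure} closures, and section \ref{sec.gl} the affine
Grassmannian of $GL_n$.

\section{Hodge and Newton points}\label{sec.hn}

\subsection{Review of the Hodge-Newton decomposition}
Let $f$ be an endomorphism of a $d$-dimensional $F$-vector space $V$, and let
$\Lambda\subset V$ be a lattice. The Newton point $\nu(f)$ lists the valuations
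of the eigenvalues of $f$ (its \emph{slopes}) in increasing order. The Hodge
point $\mu(f,\Lambda)$ is the increasing sequence of $\mu_j\in\Z\cup\{\infty\}$
such that $f\Lambda=\sum_j\cO\epsilon^{\mu_j}e_j$ for some basis $(e_j)$ of
$\Lambda$; here $\epsilon^\infty=0$.

For an increasing sequence $\mu$ in $\Q\cup\{\infty\}$ put
$S_i(\mu)=\mu_1+\dots+\mu_i$. Thus $S_i(\mu(f,\Lambda))$ is the least valuation
of an $i\times i$ minor of $f$ in a basis of $\Lambda$. As in \cite{KV},
$\mu\le\lambda$ means that $S_i(\mu)\ge S_i(\lambda)$ for all $i$, with equality
for $i=d$.

\begin{theorem}[{\cite[Theorem 4.2]{KV}}]\label{thm.HN}
We have $\nu(f)\le\mu(f,\Lambda)$. Suppose that $V=U\oplus U'$ with $U,U'$ stable
under $f$, that all slopes on $U$ are smaller than all slopes on $U'$, and that
$S_i(\mu(f,\Lambda))=S_i(\nu(f))$ for $i=\dim U$. Then
$\Lambda=(\Lambda\cap U)\oplus(\Lambda\cap U')$.
\end{theorem}

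\subsection{The numbers $h_k$}
For $k\in\Z$ put
\begin{equation}\label{eq.h}
h_k(\mu)=\sum_{j=1}^d\min(\mu_j,k)=\min_{0\le i\le d}\bigl(S_i(\mu)+(d-i)k\bigr).
\end{equation}
Then $h_k(\mu(f,\Lambda))$ is the relative length
$[\Lambda:\epsilon^k\Lambda+f\Lambda]$, which may be negative. It is additive in
direct sums. We call a sequence \emph{integral} if its entries lie in
$\Z\cup\{\infty\}$.

\begin{lemma}\label{lem.h}
Assume that $\mu_d=\lambda_d=\infty$ and that $\lambda$ is integral. Then
$\mu\le\lambda$ if and only if $h_k(\mu)\ge h_k(\lambda)$ for all $k\in\Z$.
\end{lemma}
\begin{proof}
Necessity follows from \eqref{eq.h}. Conversely, we have
$S_i(\mu)\ge h_k(\mu)-(d-i)k\ge h_k(\lambda)-(d-i)k$. If $\lambda_i$ is finite,
the last expression equals $S_i(\lambda)$ for $k=\lambda_i$. If
$\lambda_i=\infty$, it tends to $\infty$ with $k$.
\end{proof}

\begin{lemma}\label{lem.index}
If $\Lambda\subset\Lambda'$ has colength $q$, then $h_k(\mu(f,\Lambda))$ and
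$h_k(\mu(f,\Lambda'))$ differ by at most $q$.
\end{lemma}
\begin{proof}
The colength of $\epsilon^k\Lambda+f\Lambda$ in $\epsilon^k\Lambda'+f\Lambda'$
lies between $0$ and $2q$.
\end{proof}

\subsection{Rounding a Newton point}
If a finite slope $\rho$ occurs $n$ times in a Newton point $\nu$, then
$n\rho\in\Z$. Replace these $n$ entries by $n$ integers from
$\{\lfloor\rho\rfloor,\lceil\rho\rceil\}$ with sum $n\rho$. Doing so for all
$\rho$ and reordering, we get an integral sequence $[\nu]$. The function
$\min(\,\cdot\,,k)$ is affine between consecutive integers, so
\begin{equation}\label{eq.round}
h_k([\nu])=h_k(\nu)\qquad(k\in\Z).
\end{equation}
For $\lambda$ integral and $\nu_d=\lambda_d=\infty$, Lemma \ref{lem.h} now shows
that $\nu\le\lambda$ is equivalent to $[\nu]\le\lambda$.

\section{Parahoric subalgebras and maximal tori}\label{sec.tori}

\subsection{Notation}
Put $l=\dim A$, $N=|R|$ and $d=N+l$. For $u\in\fg(F)$ we define
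$r_u:R\to\Q\cup\{\infty\}$, up to $W$, by conjugating the semisimple part of $u$
into $\fa(\overline F)$. For any function $r$ on $R$ we put
$\delta_r=\sum_\alpha r(\alpha)$, and we write $\tilde r$ for the increasing
sequence of its values followed by $l$ copies of $\infty$. We abbreviate
$\delta_{r_u}$ to $\delta_u$; it is finite exactly when $u$ is regular
semisimple. We write $\nu(u)$ and $\mu(u,\Lambda)$ for the Newton and Hodge
points of $\ad(u)$.

A \emph{bound} is an increasing sequence $\lambda$ of $N$ integers followed by
$l$ copies of $\infty$. A point $x$ of the building has a parahoric subgroup
$K_x$ and a parahoric subalgebra $\fk_x$. Put
\[
Y_{\lambda,x}(u)=\{g\in G(F)/K_x:\ \mu(u,g\fk_x)\le\lambda\},
\]
and omit $x$ when $K_x=I$. Since $\ad(u)$ has rank at most $N$, the condition on
$g$ amounts to $S_i(\mu(u,g\fk_x))\ge S_i(\lambda)$ for $i\le N$. Thus
$Y_{\lambda,x}(u)$ is closed and stable under the centralizer of $u$.

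We call $u$ \emph{integral} (resp.\ \emph{topologically nilpotent}) if all its
slopes are $\ge0$ (resp.\ $>0$). A parahoric subalgebra $\fk$ consists of
integral elements, and its pronilpotent radical $\fk^+$ of topologically
nilpotent ones. If $\fk$ is an Iwahori subalgebra, then $\fk^+$ contains all the
topologically nilpotent elements of $\fk$. Let $\kappa$ be the Killing form. For
a lattice $\Lambda$ in a non-degenerate subspace $V$ put
$\Lambda^\vee=\{X\in V:\kappa(X,\Lambda)\subset\epsilon\cO\}$. Then
$\fk^\vee=\fk^+$.

\begin{theorem}[{\cite[Theorem 6.2]{KV}}]\label{thm.levi}
Let $M\supset A$ be a Levi subgroup of $G$, with Lie algebra $\fm$. Then $\fk_y$
is the direct sum of its intersections with $\fm(F)$ and $\fm^\perp(F)$ if and
only if $y$ lies in an $M(F)$-translate of the apartment of $A$.
\end{theorem}

\subsection{Review of the graded model}\label{sub.graded}
The following description is standard (see \cite[Chapter 8]{Kac}). Lift $w\in W$
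to an element $\dot w\in G(\C)$ of finite order $m$. Let $\zeta$ be a primitive
$m$-th root of unity, let $\fg_j$ be the $\zeta^j$-eigenspace of
$\theta=\Ad(\dot w)$ on $\fg$, and let $\varpi=\epsilon^{1/m}$. Write
$\dot w=\xi(\zeta)$ for a cocharacter $\xi$ of some maximal torus. Then
$\Ad(\xi(\varpi))$ identifies $\fg(F)$ with the algebra of Laurent series
\[
\sum_jX_j\varpi^j,\qquad X_j\in\fg_j .
\]
Let $\fg^{\ge j}$ consist of the series with no terms of degree less than $j$.
Then $\epsilon\fg^{\ge j}=\fg^{\ge j+m}$, and $\fg^{\ge0}$ is a parahoric
subalgebra with reductive quotient $\fg_0$. Hence $\fb\oplus\fg^{\ge1}$ is an
Iwahori subalgebra for each Borel subalgebra $\fb$ of $\fg_0$.

The series with all $X_j\in\fa$ form a Cartan subalgebra $\ft$ of $\fg(F)$. Every
Cartan subalgebra is $G(F)$-conjugate to one obtained in this way from some $w$
\cite[\S1]{KL}. The integral elements of $\ft$ form the lattice
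$\ft_0=\ft\cap\fg^{\ge0}$, and the topologically nilpotent ones form
$\ft_+=\ft\cap\fg^{\ge1}$. As $\kappa$ pairs $\fa\cap\fg_j$ perfectly with
$\fa\cap\fg_{-j}$, we have $\ft_0^\vee=\ft_+$.

\subsection{Compatibility with a Cartan subalgebra}

\begin{lemma}\label{lem.top}
Let $u$ be regular semisimple with centralizer $\ft$, and let $\fk$ be a
parahoric subalgebra. The following conditions are equivalent.
\begin{enumerate}
\item $S_N(\mu(u,\fk))=\delta_u$.
\item $\fk=(\fk\cap\ft)\oplus(\fk\cap\ft^\perp)$.
\item $\ft_0\subset\fk$ and $\ft_+\subset\fk^+$.
\end{enumerate}
For an Iwahori subalgebra $\fk$ they are also equivalent to $\ft_0\subset\fk$.
\end{lemma}
\begin{proof}
Theorem \ref{thm.HN} shows that (1) implies (2). The converse holds because
$\delta_u=\val\det(\ad(u);\ft^\perp)$. Let $p$ be the orthogonal projection onto
$\ft$. Then $p(\fk)^\vee=\fk^+\cap\ft\subset\ft_+$, and so
\[
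\fk\cap\ft\subset\ft_0\subset p(\fk).
\]
Condition (2) says that both inclusions are equalities. The first is an equality
when $\ft_0\subset\fk$, and the second when $\ft_+\subset\fk^+$, and only then.
For an Iwahori subalgebra, $\ft_+\subset\fk$ already implies $\ft_+\subset\fk^+$.
\end{proof}

\section{The converse to Mazur's inequality}\label{sec.main}

\subsection{Statement}

\begin{theorem}\label{thm.main}
Let $u\in\fg(F)$.
\begin{enumerate}
\item If $u$ is semisimple, there exists $g\in G(F)$ with
$\mu(u,g\fri)=[\nu(u)]$.
\item For any $u$ and any bound $\lambda$, the fiber $Y_\lambda(u)$ is non-empty
if and only if $\nu(u)\le\lambda$.
\end{enumerate}
\end{theorem}

\subsection{Two lemmas}

\begin{lemma}\label{lem.borel}
Let $H_1\subset\dots\subset H_n$ be connected reductive groups over $\C$. Suppose
that $\fh_n=\Lie H_n$ has an invariant symmetric form that is non-degenerate on
each $\fh_i=\Lie H_i$. Then any torus in $H_1$ lies in a Borel subgroup $B$ of
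$H_n$ whose Lie algebra is stable under all the orthogonal projections
$p_i:\fh_n\to\fh_i$.
\end{lemma}
\begin{proof}
Choose Borel subgroups $B_1\subset\dots\subset B_n=B$ of $H_1,\dots,H_n$, with
$B_1$ containing the torus. This is possible because every connected solvable
subgroup lies in a Borel subgroup. Let $\fb_i$ and $\fn_i$ be the Lie algebras of
$B_i$ and of its unipotent radical. The orthogonal complement of $\fn_i$ in
$\fh_i$ is $\fb_i$. All unipotent elements of $B$ lie in its unipotent radical,
so $\fn_i\subset\fn_n$, and therefore $\fb_n$ is orthogonal to $\fn_i$. It follows
that $p_i(\fb_n)\subset\fb_i\subset\fb_n$.
\end{proof}

\begin{lemma}\label{lem.nil}
Let $u=u_s+u_n$ be the Jordan decomposition of $u\in\fg(F)$, let $\Lambda$ be a
lattice, and let $c_1,\dots,c_N$ be integers with $S_i(\mu(u_s,\Lambda))\ge c_i$.
Then some $G(F)$-conjugate $v$ of $u$ satisfies $S_i(\mu(v,\Lambda))\ge c_i$ for
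all $i\le N$.
\end{lemma}
\begin{proof}
The Jacobson-Morozov theorem, applied over $F$ in the centralizer of $u_s$, shows
that $u$ is conjugate to $u_s+\epsilon^{2j}u_n$ for all $j$. The inequalities are
lower bounds on valuations of minors, so they define an $\epsilon$-adically open
set. Take $j$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
We begin with (1). Since $u$ lies in a Cartan subalgebra, we may work in the
model of \ref{sub.graded} and assume that $u=\sum_ju_j\varpi^j$ with
$u_j\in\fa\cap\fg_j$. Let $\rho$ run through the slopes of $u$, including
$\infty$. The set $\{u_j:j<m\rho\}$ has as its centralizer in $G$ a Levi subgroup
$M_\rho$, with roots $\{\alpha:r_u(\alpha)\ge\rho\}$. This group is stable under
$\theta$, because each $u_j$ is an eigenvector of $\theta$. Let $E_\rho\subset\fg$
be the sum of the root spaces with $r_u(\alpha)=\rho$, together with $\fa$ when
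$\rho=\infty$. Then $\fg=\bigoplus_\rho E_\rho$ is an orthogonal $\theta$-stable
decomposition, and $\Lie M_\rho=\bigoplus_{\rho'\ge\rho}E_{\rho'}$.

The groups $(M_\rho^\theta)^\circ$ form a chain of connected reductive groups.
The largest has Lie algebra $\fg_0$, the smallest contains the torus
$(A^\theta)^\circ$, and $\kappa$ is non-degenerate on all their Lie algebras.
Lemma \ref{lem.borel} gives a Borel subalgebra $\fb$ of $\fg_0$ such that
\[
\fa\cap\fg_0\subset\fb,\qquad\fb=\bigoplus_\rho(\fb\cap E_\rho).
\]
We will show that the Iwahori subalgebra $\fri'=\fb\oplus\fg^{\ge1}$ has the
required Hodge point.

Let $V_\rho$ be the space of series in $\fg(F)$ with all coefficients in
$E_\rho$. It is the slope $\rho$ part of $\ad(u)$. Put
$V_\rho^{\ge j}=V_\rho\cap\fg^{\ge j}$. By our choice of $\fb$,
\[
\fri'=\bigoplus_\rho\Lambda_\rho,\qquad
\Lambda_\rho=(\fb\cap E_\rho)\oplus V_\rho^{\ge1}.
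\]
On $V_\infty$ the map $\ad(u)$ is zero. For finite $\rho$ it multiplies each root
space in $E_\rho\otimes\C((\varpi))$ by a scalar of valuation exactly $\rho$, and
it is bijective on $V_\rho$. Therefore
\begin{equation}\label{eq.shift}
[u,V_\rho^{\ge j}]=V_\rho^{\ge j+m\rho}\qquad(j\in\Z).
\end{equation}

Suppose that $k<\rho<k+1$ with $k\in\Z$. Then $mk+1\le m\rho\le m(k+1)-1$. Using
\eqref{eq.shift} and $V_\rho^{\ge1}\subset\Lambda_\rho\subset V_\rho^{\ge0}$, we
find that
\[
\epsilon^{k+1}\Lambda_\rho\subset V_\rho^{\ge m\rho+1}\subset[u,\Lambda_\rho]
\subset V_\rho^{\ge m\rho}\subset\epsilon^k\Lambda_\rho .
\]
So all entries of the Hodge point on $\Lambda_\rho$ are $k$ or $k+1$.

Suppose instead that $\rho=k\in\Z$. Then $\epsilon^{-k}\ad(u)$ preserves
$V_\rho^{\ge0}$ and $V_\rho^{\ge1}$, and it acts on their quotient
$\fg_0\cap E_\rho$ by $\ad(u_{mk})$. As $u_{mk}\in\fa\cap\fg_0\subset\fb$, it
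preserves $\Lambda_\rho$. Its determinant is a unit, so all entries of the Hodge
point on $\Lambda_\rho$ equal $k$.

In both cases the entries add up to $\val\det(\ad(u);V_\rho)=\rho\dim V_\rho$.
Hence $\mu(u,\fri')=[\nu(u)]$, which proves (1).

Now we prove (2). Necessity is the first statement of Theorem \ref{thm.HN}.
Conversely, $\nu(u_s)=\nu(u)\le\lambda$ implies $[\nu(u_s)]\le\lambda$. Thus
$Y_\lambda(u_s)\ne\emptyset$ by (1), and $Y_\lambda(u)\ne\emptyset$ by Lemma
\ref{lem.nil}. \qed

\subsection{Other parahoric subgroups}

\begin{proposition}\label{prop.par}
Let $K_x\supset I$ and put $q=\dim K_x/I$.
\begin{enumerate}
\item If $\nu(u)\le\lambda$ and $h_k(\nu(u))\ge h_k(\lambda)+q$ for all integers
$k>\lambda_1$, then $Y_{\lambda,x}(u)\ne\emptyset$.
\item If $q>0$, there are a regular semisimple $u$ and a bound
$\lambda\ge\nu(u)$ such that $Y_{\lambda,x}(u)=\emptyset$.
\end{enumerate}
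\end{proposition}
\begin{proof}
(1) By Lemma \ref{lem.nil} we may take $u$ semisimple, and after conjugation we
may assume that $\mu(u,\fri)=[\nu(u)]$. For $k>\lambda_1$, Lemma \ref{lem.index}
and \eqref{eq.round} give $h_k(\mu(u,\fk_x))\ge h_k(\lambda)$. Moreover
$[u,\fri]\subset\epsilon^{\lambda_1}\fri$ and $\fri$ is its own normalizer, so
$u\in\epsilon^{\lambda_1}\fri\subset\epsilon^{\lambda_1}\fk_x$. For
$k\le\lambda_1$ we therefore have $h_k(\mu(u,\fk_x))=dk=h_k(\lambda)$. Now apply
Lemma \ref{lem.h}.

(2) Let $u$ be a sum of non-zero root vectors, one for each simple affine root.
By \cite{Kos}, $u$ is regular semisimple and elliptic, and on a simple factor
with Coxeter number $h$ its root valuations are all $1/h$. Thus $\delta_u=l$, and
by the dimension formula \cite{KL,Bez} its ordinary affine Springer fiber in
$G(F)/I$ has dimension $(\delta_u-l)/2=0$. Take $\lambda=[\nu(u)]$. If a conjugate
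$\fk$ of $\fk_x$ satisfied $\mu(u,\fk)\le\lambda$, we would have
$S_N(\mu(u,\fk))=\delta_u$, hence $u\in\ft_+\subset\fk^+$ by Lemma \ref{lem.top}.
Then $u$ would lie in every Iwahori subalgebra of $\fk$. These form a variety of
dimension $q>0$, a contradiction.
\end{proof}

\section{Fibers over split elements}\label{sec.split}

\subsection{Statement}
Let $u\in\fa(F)$ be regular, put $\nu=\nu(u)$, and let $\lambda\ge\nu$ be a bound.
The integer $h_k(\nu)-h_k(\lambda)$ is non-negative. It is $0$ for $k\ll0$, and it
is $\delta_u-S_N(\lambda)$ for $k\gg0$. Let $k_0\in\Z\cup\{\infty\}$ be the
supremum of the $k$ for which it vanishes. Let $M\supset A$ be the Levi subgroup
with roots $R_M=\{\alpha:r_u(\alpha)>k_0\}$, and let $W_M^a\subset\tilde W$ be
generated by the reflections in the affine roots with gradient in $R_M$. We
identify $\tilde W$ with the set of fixed points of $A$ on $G(F)/I$.

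\begin{theorem}\label{thm.split}
With this notation the following statements hold.
\begin{enumerate}
\item If $\delta_u=S_N(\lambda)$, then for any $x$ in the apartment of $A$ the
fiber $Y_{\lambda,x}(u)$ consists of the $g$ for which $gx$ lies in that
apartment. In particular $Y_\lambda(u)=\tilde W$.
\item If $\delta_u>S_N(\lambda)$, then $Y_\lambda(u)$ has no isolated point.
\item In all cases $\tilde W\subset Y_\lambda(u)$, and this inclusion induces a
bijection from $W_M^a\backslash\tilde W$ to the set of connected components of
$Y_\lambda(u)$.
\end{enumerate}
\end{theorem}

The case $\lambda=\nu$ of (1) is \cite[Theorem 8.1]{KV}, and our proof of (1)
follows theirs.

\subsection{Proof of Theorem \ref{thm.split}}
At a point of the apartment the Hodge point of $u$ is $\nu$, so such points lie
in the fiber. If $\delta_u=S_N(\lambda)$, every point of the fiber satisfies
condition (1) of Lemma \ref{lem.top}, and so it lies in the apartment by Theorem
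\ref{thm.levi}. This proves (1), as well as (3) when $k_0=\infty$.

Assume now that $\delta_u>S_N(\lambda)$, so that $k_0$ is finite. Then $R_M$ is
not empty, since
\[
l+|R_M|=h_{k_0+1}(\nu)-h_{k_0}(\nu)>h_{k_0+1}(\lambda)-h_{k_0}(\lambda)\ge l .
\]
Let $g\in Y_\lambda(u)$, and put $\mu=\mu(u,g\fri)$ and $i=\dim\fm^\perp$. Then
\[
h_{k_0}(\lambda)\le h_{k_0}(\mu)\le S_i(\mu)+(d-i)k_0\le S_i(\nu)+(d-i)k_0
=h_{k_0}(\nu)=h_{k_0}(\lambda).
\]
Hence $S_i(\mu)=S_i(\nu)$, and Theorems \ref{thm.HN} and \ref{thm.levi} show that
$g\in M(F)\tilde WI/I$. The latter set is the fixed locus of the connected center
of $M$. It is a disjoint union of affine flag manifolds for $M$, and its connected
components meet $\tilde W$ in the orbits of $W_M^a$. So distinct orbits lie in
distinct components of $Y_\lambda(u)$. Each component of $Y_\lambda(u)$ meets
$\tilde W$, because the closure of an $A$-orbit is projective and contains a
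fixed point.

It remains to join the points of each orbit by curves in $Y_\lambda(u)$; this will
prove (2) as well. Fix $\tilde w\in\tilde W$ and write
$\tilde w\fri=\fri_M\oplus\Lambda$, with $\fri_M\subset\fm(F)$ and
$\Lambda\subset\fm^\perp(F)$. Let $\psi$ be an affine root of $M$ that is simple
for the Iwahori subalgebra $\fri_M$, let $\alpha\in R_M$ be its gradient, and let
$X$ be a root vector for $-\psi$. Put $g_z=\exp(zX)$ for $z\in\C$. The closure of
the curve $g_z\tilde wI$ contains $\tilde w$ and $s_\psi\tilde w$, and a sequence
of steps of this kind leads from $\tilde w$ to any point of its orbit. So it is
enough to show that $g_z\tilde wI\in Y_\lambda(u)$. Write $\nu'$, $\nu''$ for the
Newton points of $\ad(u)$ on $\fm(F)$, $\fm^\perp(F)$.

The parahoric subalgebra $\fp=\fri_M+\C X$ of $\fm(F)$ is stable under $g_z$, and
the Hodge point of $\ad(u)$ on it is $\nu'$. By Lemma \ref{lem.index},
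\[
h_k(\mu(u,g_z\fri_M))\ge h_k(\nu')-1 .
\]
In addition
$[u,g_z\fri_M]\subset\epsilon^{k_0+1}\fp\subset\epsilon^{k_0}g_z\fri_M$, so that
$h_k(\mu(u,g_z\fri_M))=h_k(\nu')$ for $k\le k_0$.

Next put $v=g_z^{-1}u=u-z\alpha(u)X$. Since $\epsilon X\in\tilde w\fri^+$, we have
$v-u\in\epsilon^{k_0}\tilde w\fri^+$. The operator $\epsilon^{k_0}\ad(u)^{-1}$
multiplies each root space in $\fm^\perp(F)$ by an element of $\cO$. Therefore
$\phi=\ad(u)^{-1}\ad(v-u)$ strictly raises the Moy-Prasad filtration of $\Lambda$
at an interior point of the alcove of $\tilde w$. It follows that $1+\phi$ is an
automorphism of $\Lambda$, and that $[v,\Lambda]=[u,\Lambda]$. Thus
$\mu(u,g_z\Lambda)=\mu(v,\Lambda)=\nu''$.

Adding the two contributions, we see that $h_k(\mu(u,g_z\tilde w\fri))$ equals
$h_k(\nu)$ for $k\le k_0$ and is at least $h_k(\nu)-1$ for $k>k_0$. By the
definition of $k_0$ it is at least $h_k(\lambda)$ for all $k$, and Lemma
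\ref{lem.h} finishes the proof. \qed

\section{Fibers adapted to an arbitrary root valuation stratum}\label{sec.strata}

\subsection{A finer form of Mazur's inequality}
In this section $r:R\to\Q$ is the root valuation function of any regular
semisimple element, split or not. For $\eta:R\to\Z_{\ge0}$ write
$\langle\eta,r\rangle=\sum_\alpha\eta(\alpha)r(\alpha)$ and
$c_\eta=\min_{w\in W}\langle\eta,wr\rangle$. For $r':R\to\Q\cup\{\infty\}$ we say
that $r'\succeq r$ if
\[
\langle\eta,r'\rangle\ge c_\eta\quad\text{for all }\eta,
\]
with the convention $0\cdot\infty=0$. This depends only on the $W$-orbits of $r$
and $r'$. For finite $r'$ it means that $r'$ dominates, root by root, a convex
combination of the functions $wr$. Taking $\eta$ to be characteristic functions of
subsets of $R$, we see that $r_u\succeq r$ implies $\nu(u)\le\tilde r$.

\subsection{Definition of $X_r(u)$}
Call a subset of $\fg(F)$ \emph{valuative} if it is defined by a family of
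conditions $f(v)\in\cO$, each $f$ being a polynomial function on $\fg$ with
coefficients in $F$. Such sets are closed for the inductive limit of the Zariski
topologies on the lattices $\epsilon^{-j}\fg(\cO)$. Any bound on a Hodge point
defines a valuative set.

The set $\{v:r_v\succeq r\}$ is also valuative. Indeed, the coefficients of
\[
\prod_{w\in W}\Bigl(T-\prod_{\alpha\in R}(w\alpha)^{\eta(\alpha)}\Bigr)
=\sum_je_{\eta,j}T^{|W|-j}
\]
extend from $\fa$ to invariant polynomials on $\fg$, and $r_v\succeq r$ holds
exactly when $\val e_{\eta,j}(v)\ge jc_\eta$ for all $\eta$ and $j$. Thus
\[
D_r=\bigl\{v\in\fg(F):\ r_v\succeq r,\quad
S_1(\mu(v,\fri))\ge\lfloor\min r\rfloor,\quad S_N(\mu(v,\fri))\ge\delta_r\bigr\}
\]
is a bounded $I$-stable valuative set. We put
$X_r(u)=\{g\in G(F)/I:g^{-1}u\in D_r\}$.

\begin{theorem}\label{thm.strata}
Let $u\in\fg(F)$.
\begin{enumerate}
\item $X_r(u)$ is non-empty if and only if $r_u\succeq r$.
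\item Suppose that $r_u\succeq r$ and $\delta_u=\delta_r$, as is the case when
$r_u=r$, and let $\ft$ be the centralizer of $u$. Then
$X_r(u)=\{g\in G(F)/I:\ft_0\subset g\fri\}$. For $u\in\fa(F)$ this set is
$\tilde W$.
\item If $\nu(u)=\tilde r$, then $X_r(u)$ is empty unless $r_u\in Wr$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Necessity is clear. If $r_u\succeq r$, then
$S_1([\nu(u)])\ge\lfloor\min r\rfloor$ and $S_N([\nu(u)])=\delta_u\ge\delta_r$. Now
use Theorem \ref{thm.main}(1) and Lemma \ref{lem.nil}.

(2) By Mazur's inequality and Lemma \ref{lem.top}, the condition
$S_N(\mu(u,g\fri))\ge\delta_r$ is equivalent to $\ft_0\subset g\fri$. It implies
the condition on $S_1$, because $u\in\epsilon^{\lfloor\min r\rfloor}\ft_0$. The
last assertion follows from Theorem \ref{thm.levi}.

(3) Suppose that $r_u\succeq r$. Take for $\eta$ a positive multiple of $c-r_u$,
where $c$ is a large integer. Then $\langle c-r_u,r_u\rangle\ge\langle
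c-r_u,wr\rangle$ for some $w$. The functions $r_u$ and $wr$ have the same values
with the same multiplicities, so this says that
$\langle r_u,wr\rangle\ge\langle r_u,r_u\rangle=\langle wr,wr\rangle$. Hence
$r_u=wr$.
\end{proof}

\begin{remark}
The fiber in (2) is the skeleton of $\ft$ in the affine flag manifold, in the
sense of \cite{Yun,Chua}. It does not depend on $r$. For non-split $\ft$ it can
have positive dimension: when $w=-1$ in type $B_2$, we have
$\ft_0\subset\fg^{\ge1}$, and it contains the flag manifold of $\fg_0$, which is a
projective line.
\end{remark}

\section{Closures of root valuation strata}\label{sec.closure}

\subsection{Statement}
In this section root valuation functions are integer valued. We write $\fa(F)_r$
for $\{u\in\fa(F):r_u=r\}$, so that $\fg(F)_r=G(F)\fa(F)_r$. An $I$-stable closed
set $C$ defines a family of fibers $\{g\in G(F)/I:g^{-1}u\in C\}$, and these are
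non-empty exactly over $G(F)C$. A set stable under a larger parahoric subgroup is
in particular $I$-stable, so partial affine flag manifolds are covered as well.

\begin{theorem}\label{thm.closure}
Assume that $G$ is simple.
\begin{enumerate}
\item If $G$ is of type $A_1$, $B_2$ or $G_2$, then $G(F)D_r$ is the closure of
$\fg(F)_r$ for every $r$.
\item In all other types there exists $r$ such that no $I$-stable valuative set
$C$ has $G(F)C$ equal to the closure of $\fg(F)_r$.
\end{enumerate}
\end{theorem}

\subsection{Review of the adjoint quotient}
Let $\chi:\fg\to\fc=\fa/W$ be the adjoint quotient. We will use three facts.
\begin{enumerate}
\item[(a)] A regular semisimple element with integral root valuations is split
\cite[Proposition 4.8.3]{GKM}.
\item[(b)] For $r\ge0$ the set $\chi(\fa(F)_r)$ is the preimage in $\fc(\cO)$ of
an irreducible locally closed subset of some $\fc(\cO/\epsilon^j)$. Its
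codimension is $\delta_r/2$ plus the codimension of $\fa(F)_r$ in $\fa(\cO)$. This
is the split case of the main theorem of \cite{GKM}.
\item[(c)] The maps $\fg(\cO/\epsilon^j)\to\fc(\cO/\epsilon^j)$ are flat, by the
appendix of Eisenbud and Frenkel to \cite{Mus}.
\end{enumerate}

\subsection{Proof of the first part}
By Theorem \ref{thm.strata}, $G(F)D_r=\{u:r_u\succeq r\}$. This set is closed and
contains $\fg(F)_r$, so we need only show that $D_r$ lies in the closure of
$\fg(F)_r$. Multiplying by a power of $\epsilon$, we may assume that $\min r=0$.
Then $D_r\subset\fri\subset\fg(\cO)$. It suffices to find a closed set
$Z\subset\fc(\cO)$ containing $\chi(D_r)$, and a dense open subset
$Z^\circ\subset Z$ with $\chi^{-1}(Z^\circ)\subset\fg(F)_r$, both defined modulo a
power of $\epsilon$. Indeed, flat maps are open, so by (c) the preimage of
$Z^\circ$ in $\fg(\cO)$ is dense in the preimage of $Z$.

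If $r=0$, take $Z=\fc(\cO)$, and let $Z^\circ$ consist of the points with regular
reduction. Otherwise $G$ has rank $2$. The roots on which $r$ is positive form a
proper Levi subsystem, so $r$ has a value $n>0$ on one pair $\pm\alpha$ and
vanishes elsewhere. In types $B_2$ and $G_2$ the quadratic form $a=\kappa$ and the
product $b=\prod_{\beta\in W\alpha}\beta$ are basic invariants. Take
\[
Z=\{\val a\ge0,\ \val b\ge2n\},\qquad Z^\circ=\{\val a=0,\ \val b=2n\}.
\]
The condition $r_u\succeq r$ implies $\chi(u)\in Z$, as one sees by taking $\eta$
to be the characteristic function of $W\alpha$. Suppose that $\chi(u)\in Z^\circ$,
and conjugate $u_s$ into $\fa(\overline F)$. It is integral, and its reduction is
non-zero and is killed by a root in $W\alpha$. In rank $2$ a non-zero vector is
killed by at most one pair of roots. Hence $r_u\in Wr$, and $u\in\fg(F)_r$ by
(a). \qed

\subsection{Proof of the second part}
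The Dynkin diagram now has a simple edge. So $R$ has a Levi subsystem
$R'=\{\pm\alpha_1,\pm\alpha_2,\pm\alpha_3\}$ of type $A_2$, and the $\alpha_i$ are
conjugate under $W$.

Represent each element of $W$ by a product $\exp(X_1)\cdots\exp(X_q)$, where the
$X_i$ are root vectors in $\fg(\C)$. Choose an integer $c$ such that each of the
resulting operators $\Ad(\exp(z_1X_1)\cdots\exp(z_qX_q))$ has degree at most $c$
in $z$. Fix an integer $n>c(l+N/2)$. Let $r$ be $3n$ on $\pm\alpha_1$ and $0$
elsewhere, and let $r'$ be $c+n$ on $R'$ and $c$ elsewhere. Suppose that $C$ is
valuative and $I$-stable, with $\fg(F)_r\subset G(F)C$. We claim that
\begin{equation}\label{eq.claim}
\fa(F)_{r'}\subset C .
\end{equation}
This will be enough. By (b), $\chi(\fa(F)_r)$ has codimension $6n$, while
$\chi(\fa(F)_{r'})$ has the smaller codimension $5n+c(l+N/2)$. Thus some element
of $\fa(F)_{r'}$ lies outside the closure of $\fg(F)_r$.

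For $u\in\fa(F)_r$ the set $\{g\in G(F)/I:g^{-1}u\in C\}$ is non-empty, closed and
$A$-stable, so it meets $\tilde W$. Hence $wu\in C$ for some $w\in W$. Since
$\fa(F)_r$ is irreducible, a single $w$ works for all $u$. Thus $C$ contains
$\Sigma=I\fa(F)_{wr}$.

Let $f$ be one of the polynomials defining $C$. The set $\Sigma$ is stable under
multiplication by $\C^\times$, so each homogeneous component $f^{(p)}$ of $f$ takes
values in $\cO$ on $\Sigma$. Fix $v\in\fa(F)_{wr}$, and let
$\exp(X_1)\cdots\exp(X_q)$ represent $w'\in W$. The polynomial
\[
z\mapsto f^{(p)}\bigl(\exp(z_1X_1)\cdots\exp(z_qX_q)\,v\bigr)
\]
has degree at most $cp$, and it takes values in $\cO$ on $(\epsilon\cO)^q$. As the
residue field is infinite, its coefficients lie in $\epsilon^{-cp}\cO$. Setting
all $z_i=1$, we get $f^{(p)}(\epsilon^cw'v)\in\cO$. Therefore the polynomial
$P(v)=f(\epsilon^cv)$ on $\fa$ takes values in $\cO$ on $\fa(F)_{w'r}$ for every
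$w'\in W$.

Expand $P=\sum_j\epsilon^jP_j$ with $P_j\in\C[\fa]$. Fix $i\in\{1,2,3\}$ and
complete $\alpha_i$ to linear coordinates $(\alpha_i,y_2,\dots,y_l)$ on $\fa$. For
$(a,y)$ in a dense open subset of $\C^l$, the point with coordinates
$(\epsilon^{3n}a,y)$ has its root valuation function in $Wr$. So the polynomial
$P(\epsilon^{3n}a,y)$ has coefficients in $\cO$. For $j<0$ this means that $P_j$ is
divisible by $\alpha_i^{e_j}$, where $e_j=\lceil-j/3n\rceil$. Hence $P_j$ is
divisible by $(\alpha_1\alpha_2\alpha_3)^{e_j}$. For $v\in\fa(F)_{r'-c}$ we have
$v\in\fa(\cO)$ and $\val(\alpha_1\alpha_2\alpha_3)(v)=3n$, so that every term
$\epsilon^jP_j(v)$ lies in $\cO$. Thus $f(\epsilon^cv)\in\cO$, which proves
\eqref{eq.claim}. \qed

\section{The affine Grassmannian of $GL_n$}\label{sec.gl}

\subsection{Notation}
In this last section $G=GL_n$, so that $d=n^2$ and $N=n^2-n$. For a bound
$\lambda$, the fiber $Y_{\lambda,0}(u)$ in the affine Grassmannian is the set of
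lattices $L\subset F^n$ with $\mu(u,\End_\cO L)\le\lambda$. Let $u$ be regular
semisimple. Multiplying $u$ by a power of $\epsilon$ and shifting $\lambda$
accordingly, we may assume that the eigenvalues of $u$ have positive valuation.

Write $F[u]=\prod_iF_i$, where $F_i$ is a field of degree $n_i$ over $F$ with ring
of integers $\cO_i$. Identify $F^n$ with $F[u]$ and put $L_0=\prod_i\cO_i$. The
pair $(\epsilon,u)\in\cO_i^2$ parametrizes a branch $\gamma_i$ of the spectral
curve $\det(y-u)=0$ at the origin of the $(\epsilon,y)$-plane.

For a plane branch $\gamma$, let $m_\gamma(p)$ be the multiplicity of its strict
transform at an infinitely near point $p$ of the origin (the origin included). For
an integer $a\ge0$ we truncate this sequence of multiplicities so that its sum is
$a$:
\[
m_\gamma^a(p)=\min\Bigl\{m_\gamma(p),\ \max\Bigl(0,\ a-\sum_{p'<p}m_\gamma(p')\Bigr)\Bigr\},
\]
where $p'$ runs over the points that are blown up in order to reach $p$.

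\begin{theorem}\label{thm.gl}
The fiber $Y_{\lambda,0}(u)$ is non-empty if and only if it contains $L_0$, and
this happens if and only if
\begin{equation}\label{eq.gl}
\sum_p\Bigl(\sum_im_{\gamma_i}^{kn_i}(p)\Bigr)^2\ge h_k(\lambda)
\qquad\text{for all }k\ge1 .
\end{equation}
\end{theorem}

For $k=1$ the left side is the dimension of the centralizer of Yun's minimal
reduction type \cite{Yun}. The other values of $k$ require the following truncated
form of Max Noether's formula for intersection numbers.

\subsection{A lemma on plane branches}

\begin{lemma}\label{lem.noether}
Let $\gamma=(x(t),y(t))$ and $\gamma'=(x'(s),y'(s))$ be primitive parametrizations
of plane branches through the origin, possibly equal. For $a,b\ge0$ we have
\[
\dim\C[[t,s]]/(t^a,\,s^b,\,x-x',\,y-y')=\sum_pm_\gamma^a(p)\,m_{\gamma'}^b(p).
\]
\end{lemma}
\begin{proof}
We use induction on $a$. Let $m,m'$ be the multiplicities at the origin. If
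$a\le m$, the ideal is $(t^a,s^{\min(b,m')})$, and both sides equal
$a\min(b,m')$. The case $b\le m'$ is symmetric.

Otherwise we choose linear coordinates in which $x$ has order $m$ and $x'$ has
order $m'$. In $Q=\C[[t,s]]/(x-x')$ the element $x$ is not a zero divisor, and
$\dim Q/xQ=mm'$. The image of our ideal in $Q$ is $xJ$, where
\[
J=(t^{a-m},\ s^{b-m'},\ y/x-y'/x').
\]
So the left side equals $mm'+\dim Q/J$. If the branches have different tangents,
then $J=Q$, and only the origin contributes to the right side. If they have the
same tangent, then $Q/J$ is the ring attached to their strict transforms and to
$a-m$, $b-m'$, and the induction hypothesis applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm.gl}}
Let $L\in Y_{\lambda,0}(u)$. The connected commutative group $\prod_i\cO_i^\times$
preserves $Y_{\lambda,0}(u)$. It acts through an algebraic quotient on the closure
of the orbit of $L$, which is projective. By Borel's theorem this closure contains
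a fixed lattice. A fixed lattice is a module over $\prod_i\cO_i$, hence a multiple
of $L_0$ by an element of $F[u]^\times$. It has the same Hodge point as $L_0$, and
so $L_0\in Y_{\lambda,0}(u)$.

Put $\mu=\mu(u,\End_\cO L_0)$. For $k\le0$ we have $h_k(\mu)=dk\ge h_k(\lambda)$,
since $u$ preserves $L_0$. The $\cO$-dual of $\cO_j$ is a free $\cO_j$-module of
rank one. Therefore
\[
\End_\cO L_0\cong\bigoplus_{i,j}\cO_i\otimes_\cO\cO_j,
\]
with $\ad(u)$ acting as $u\otimes1-1\otimes u$. For $k\ge1$, $h_k(\mu)$ is the
dimension of the quotient of this module by the images of $\epsilon^k$ and
$\ad(u)$. The $(i,j)$ summand of that quotient is the ring of Lemma
\ref{lem.noether} for $\gamma_i,\gamma_j$, with $a=kn_i$ and $b=kn_j$. Summing over
$i,j$, we find that $h_k(\mu)$ is the left side of \eqref{eq.gl}. The theorem now
follows from Lemma \ref{lem.h}. \qed

\begin{example}
Let $n=3$, let $r$ be $1$ on one pair of opposite roots and $0$ elsewhere, and let
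$u$ have characteristic polynomial $y^3-\epsilon$. Then $[\nu(u)]=\tilde r$, so
the fiber over $u$ in the affine flag manifold is non-empty. The spectral curve is
smooth, so for $k=1$ the left side of \eqref{eq.gl} is $3$, while
$h_1(\tilde r)=5$. The fiber over $u$ in the affine Grassmannian is therefore
empty.
\end{example}

\begin{thebibliography}{WWW}

\bibitem[Bez]{Bez} R.~Bezrukavnikov, \emph{The dimension of the fixed point set on
affine flag manifolds}, Math. Res. Lett. \textbf{3} (1996), 185--189.

\bibitem[Chi]{Chi} J.~Chi, \emph{Geometry of Kottwitz-Viehmann varieties},
J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[Chu]{Chua} A.~Chua, \emph{Minimal reduction type and affine Springer
fibers}, arXiv:2504.05113.

\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Codimensions
of root valuation strata}, Pure Appl. Math. Q. \textbf{5} (2009);
arXiv:math/0601197.

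\bibitem[He]{He} X.~He, \emph{On affine Lusztig varieties}, arXiv:2302.03203.

\bibitem[Ish]{Ish} S.~Ishii, \emph{Maximal divisorial sets in arc spaces}, Adv.
Stud. Pure Math. \textbf{50} (2008).

\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, third ed.,
Cambridge University Press, 1990.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine
flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem[Kos]{Kos} B.~Kostant, \emph{The principal three-dimensional subgroup and
the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81}
(1959), 973--1032.

\bibitem[KV]{KV} R.~Kottwitz and E.~Viehmann, \emph{Generalized affine Springer
fibers}, arXiv:1003.2135.

\bibitem[Mus]{Mus} M.~Musta\c t\u a, \emph{Jet schemes of locally complete
intersection canonical singularities}, with an appendix by D.~Eisenbud and
E.~Frenkel, Invent. Math. \textbf{145} (2001), 397--424.

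\bibitem[Vie]{Vie} E.~Viehmann, \emph{Connected components of closed affine
Deligne-Lusztig varieties}, Math. Ann. \textbf{340} (2008), 315--333.

\bibitem[WWW]{WWW} B.~Wang, X.~Wen and Y.~Wen, \emph{Minimal reduction type in
classical cases}, arXiv:2601.06744.

\bibitem[Yun]{Yun} Z.~Yun, \emph{Minimal reduction type and the Kazhdan-Lusztig
map}, arXiv:2010.13642.

\end{thebibliography}

\end{document}
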